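\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the nonlocal Harnack inequality]{A short proof of the Harnack inequality for nonlocal doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

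\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Harnack-type estimates of Savchenko, Skrypnik and Yevgenieva for
$$(u^q)_t+\mathcal Lu=0,$$
where $\mathcal L$ is an operator of fractional $p$-Laplace type with a measurable kernel. The lower and the upper bound come from one lemma, which compares the solution with a function of time and is applied once to $-u$ and once to $u$. No Sobolev embedding, expansion of positivity or interpolation is used. The same argument covers all $p>\widetilde p_c$ and leaves no time gap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$ be bounded and open, and let $p>1$, $q>0$, $s\in(0,1)$. Our subject is the equation
\begin{equation}\label{eq}
(|u|^{q-1}u)_t+\mathcal Lu=0\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
driven by the operator
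$$
\mathcal Lu(x,t)=\operatorname{P.V.}\int_{\R^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)\,dy .
$$
Of the kernel we require only that it be measurable and that, almost everywhere,
\begin{equation}\label{kernel}
\frac{K_1}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{K_2}{|x-y|^{N+sp}},\qquad 0<K_1\le K_2 .
\end{equation}
We call $N,s,p,q,K_1,K_2$ the data. The letter $\gamma$ stands for positive constants determined by the data, not necessarily the same at each occurrence.

For local equations of this type, Harnack inequalities go back to Trudinger \cite{Tru}; the intrinsic theory is presented in \cite{DGV}. In the nonlocal setting, the linear case was treated by Kassmann and Weidner \cite{KW}, the case $q=p-1$ by Ciani and Nakamura \cite{CN}, and the case $q=1$, $p>2$ by Prasad \cite{Pra} and in a 2026 preprint of Liao, which we know through the accounts in \cite{SSY,CDS}. The slow-diffusion range $q<p-1$ is studied in \cite{SSYslow}.

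The Harnack inequality in the upper fast-diffusion range is due to Savchenko, Skrypnik and Yevgenieva \cite{SSY}. Their proof has two separate halves. The lower bound passes through a De Giorgi lemma, propagation of positivity in measure, two shrinking lemmas and an expansion of positivity. The upper bound is a second De Giorgi iteration, followed by an interpolation argument. The backward inequality is then deduced by the method of \cite[Chapter 6]{DGV}.

Cassanello, De Filippis and Stanko \cite{CDS} shortened the first half. Inspired by Liao's work, they obtain the lower bound from one iteration whose levels move with the tails \cite[Lemma 3.2]{CDS}, and they remove the time gap. For local boundedness they rely on earlier papers. Theirs is the shortest route that we know of. Our purpose is to show that the second half needs no theory of its own: one elementary lemma on moving levels gives both bounds, and the whole proof can then be written out directly from the weak formulation.

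To state the result, put
\begin{equation}\label{kappa}
m:=q+1-p,\qquad \varkappa:=sp(p-1)+N(p-1-q)=spq-m(N+sp).
\end{equation}
As a function of $p\ge1$, the number $\varkappa$ is increasing and has a single zero $\widetilde p_c\in(1,q+1)$. Thus $p>\widetilde p_c$ means exactly that $\varkappa>0$.

\begin{theorem}\label{thm}
Let $p>\widetilde p_c$. There are $\delta\in(0,1)$ and $C>1$, depending only on the data, with the following property. Let $u$ be a continuous local weak solution of \eqref{eq}--\eqref{kernel}, non-negative in $\Omega_T$, with $u_0:=u(x_0,t_0)>0$. Suppose that
$$
B_{16\rho}(x_0)\times(t_0-4\theta,t_0+4\theta)\subset\Omega_T,\qquad\theta:=u_0^{m}\rho^{sp},
$$
and that
\begin{equation}\label{tail}
\bigg(\int_{t_0-\theta}^{t_0+\theta}\int_{\R^N\setminus B_\rho(x_0)}\frac{u_-^{p-1}(x,t)}{|x-x_0|^{N+sp}}\,dx\,dt\bigg)^{\frac1q}\le\frac{u_0}{C}.
\end{equation}
Then
\begin{equation}\label{H1}
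\frac1C\sup_{B_\rho(x_0)\times[t_0-\delta\theta,\,t_0]}u\le u_0\le C\inf_{B_\rho(x_0)\times[t_0,\,t_0+\delta\theta]}u
\end{equation}
and
\begin{equation}\label{H2}
\frac{u_0}{C}\le\bigg(\int_{t_0-\delta\theta}^{t_0}\int_{\R^N}\frac{u_+^{p-1}(x,t)}{(\rho+|x-x_0|)^{N+sp}}\,dx\,dt\bigg)^{\frac1q}\le Cu_0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SSY}. There it is assumed in addition that $p<q+1$ and $sp<N$; the supremum in \eqref{H1} and the upper bound in \eqref{H2} concern only the times in $(t_0-\delta\theta,t_0-\frac12\delta\theta)$, and the infimum only those in $(t_0+\frac12\delta\theta,t_0+\delta\theta)$. We do not claim the stronger form as new, since estimates without a time gap are found in \cite{Pra,CDS}. For globally non-negative solutions and time-independent kernels, \cite{CDS} also reaches exponents $p\le\widetilde p_c$, which we do not consider.
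\end{remark}

We derive the theorem from two statements about the weighted integral
$$
\cP_v(t):=\int_{\R^N}\frac{v_+^{p-1}(y,t)}{(1+|y|)^{N+sp}}\,dy .
$$
Note that $\cP_{-v}$ measures the negative part of $v$. By a \emph{solution near} a compact cylinder $Q$ we mean a continuous local weak solution of \eqref{eq}--\eqref{kernel} in some open cylinder containing $Q$. Balls without a specified center are centered at the origin. The first statement says that a large integral forces a large value.

\begin{proposition}\label{lower}
There is $\varepsilon\in(0,1)$, depending only on the data, such that the following holds. Let $u$ be a solution near $\overline B_3\times[a,b]$, non-negative on this cylinder, and let $k>0$. If
$$
b-a\le\varepsilon k^m,\qquad\int_a^b\cP_{-u}\,dt\le\varepsilon k^q,\qquad\int_a^b\cP_u\,dt\ge\frac{k^q}{\varepsilon},
$$
then $u(\cdot,b)\ge k$ in $\overline B_1$.
\end{proposition}

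The second statement goes in the opposite direction.

\begin{proposition}\label{upper}
Let $p>\widetilde p_c$. There is $c_0\in(0,1)$, depending only on the data, such that the following holds. Let $k>0$ and $0<\tau\le k^m$, and let $u$ be a solution near $\overline B_2\times[b-\tau,b]$, non-negative on this cylinder. If $u(x,b)\ge k$ for some $x\in\overline B_1$, then
$$
\int_{b-\tau}^b\cP_u\,dt\ge c_0\,k^{\frac{\varkappa}{sp}}\,\tau^{1+\frac N{sp}} .
$$
\end{proposition}

The idea behind both propositions is as follows. Jumps of length at least of order one act as a source comparable to $\cP_u$ or $-\cP_{-u}$. A level that follows this source in time cancels it. What remains is an operator of finite range, for which the De Giorgi iteration has no tail terms and reduces to counting. We arrange this in Lemma~\ref{DG} for solutions of either sign, so that the same lemma bounds $u$ from below and from above.

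Several ingredients are borrowed. Time-dependent levels were used to absorb tails in \cite{KW}, and the level that we choose for Proposition~\ref{lower} is essentially that of \cite[Lemma 3.2]{CDS}. The doubling argument in Section~\ref{secU} is a classical device (compare \cite{PQS}). Prasad used it for the same purpose when $q=1$, $p>2$ \cite[Section 4.2]{Pra}, together with Liao's modulus of continuity estimate \cite{Lia}; here Lemma~\ref{DG} takes the place of that estimate. The splitting of the kernel is an analytic form of Meyer's construction for jump processes \cite{Mey}. The time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL}, and the counting step is in the spirit of Savin and Valdinoci \cite{SV}. No result of these papers is needed below.

Section~\ref{secA} contains the definitions and the De Giorgi type lemma. Propositions~\ref{lower} and~\ref{upper} are proved in Sections~\ref{secL} and~\ref{secU}, and Theorem~\ref{thm} in Section~\ref{secT}.

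\section{Auxiliary Propositions}\label{secA}

\subsection{Definitions and Notations}

We write $z\pw{\alpha}:=|z|^{\alpha-1}z$ for $\alpha>0$, and $X\asymp Y$ when $\gamma^{-1}Y\le X\le\gamma Y$. For a function $\varphi$ of $x$ alone, set
$$
\cE_t(u,\varphi):=\iint_{\R^N\times\R^N}K(x,y,t)\big(u(x,t)-u(y,t)\big)\pw{p-1}\big(\varphi(x)-\varphi(y)\big)\,dx\,dy .
$$
Local weak solutions are understood as in \cite{SSY}. Besides continuity in $\Omega_T$, we use only the following parts of the definition. The function $u$ belongs to $L^p_{loc}(0,T;W^{s,p}_{loc}(\Omega))$, the functions $\cP_{\pm u}$ belong to $L^1_{loc}(0,T)$, and
\begin{equation}\label{weak}
\int_\Omega\big(u\pw{q}(x,t_2)-u\pw{q}(x,t_1)\big)\varphi(x)\,dx+\int_{t_1}^{t_2}\cE_t(u,\varphi)\,dt=0
\end{equation}
whenever $0<t_1<t_2<T$ and $\varphi\in W^{s,p}(\R^N)$ is bounded, non-negative and compactly supported in $\Omega$.

If $u$ is a solution, so is $-u$. Moreover, for $k,r>0$ the function
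\begin{equation}\label{scale}
\tilde u(x,t):=k^{-1}u(\bar x+rx,\ \bar t+k^mr^{sp}t)
\end{equation}
solves \eqref{eq} in the corresponding cylinder, with the kernel $r^{N+sp}K(\bar x+rx,\bar x+ry,\bar t+k^mr^{sp}t)$, which again satisfies \eqref{kernel}. A change of variables gives, for any interval $I$,
\begin{equation}\label{scaleP}
\int_I\cP_{\pm\tilde u}\,dt=k^{-q}\int_{\bar t+k^mr^{sp}I}\int_{\R^N}\frac{u_\pm^{p-1}(y,t)}{(r+|y-\bar x|)^{N+sp}}\,dy\,dt .
\end{equation}

\subsection{Algebraic Lemma}

For $\alpha\in\{q,1/q\}$ and $z>c$ we have
\begin{equation}\label{alg}
z\pw{\alpha}-c\pw{\alpha}\asymp(|z|+|c|)^{\alpha-1}(z-c)\ge\frac{(z-c)^{1+\alpha}}{|z|+|c|}.
\end{equation}
Indeed, the quotient of the first two expressions is homogeneous of degree zero and extends to a positive continuous function on $\{|z|+|c|=1\}$. Define
$$
\psi(z,c):=\big(z\pw{1/q}-c\pw{1/q}\big)_+,\qquad\Psi(z,c):=\int_c^z\psi(y,c)\,dy,\qquad D:=\{(z,c):|c|\le5,\ z\le8c_+\}.
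$$
The function $\Psi$ is convex in $z$ and vanishes for $z\le c$.

\begin{lemma}\label{lemAlg}
On $D$, the derivative $\omega:=-\partial_c\Psi$ exists and is continuous, and
$$
\gamma_1^{-1}\psi\le\omega\le\gamma_1\psi,\qquad\psi\le\gamma,\qquad\psi^{q+2}\le\gamma\Psi,
$$
where $\gamma_1>1$ depends only on $q$.
\end{lemma}

\begin{proof}
For $c\ne0$ we find $\omega=q^{-1}|c|^{1/q-1}(z-c)_+$. If $(z,c)\in D$ and $z>c$, then $c\neq0$ and $|z|\le8|c|$, so \eqref{alg} gives $\omega\asymp\psi\le\gamma|c|^{1/q}$. In particular $\omega\to0$ as $c\to0$ within $D$, which settles existence and continuity at $c=0$.

For the last inequality let $z>c$, and write $v=z\pw{1/q}$, $w=\psi(z,c)$. Then $\psi(y,c)\ge w/2$ for $(v-w/2)\pw{q}\le y\le v\pw{q}$. By \eqref{alg}, this subinterval of $[c,z]$ has length at least $\gamma^{-1}w^{q+1}$.
\end{proof}

\subsection{Short and Long Jumps}

In the rest of this section, $v$ is a solution of arbitrary sign near $Q:=\overline B_3\times[a,b]$, where $a<b$, and $V:=v\pw{q}$. Split the kernel as
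$$
K=K_{\rm short}+K_{\rm long},\qquad K_{\rm long}:=K\,\min\{1,|x-y|\}^{N+sp}.
$$
Then $0\le K_{\rm short}\le K$; moreover $K_{\rm short}=0$ for $|x-y|\ge1$ and $K_{\rm short}\ge K/2$ for $|x-y|\le\frac12$. The other part satisfies $K_{\rm long}\asymp(1+|y|)^{-N-sp}$ for $|x|\le2$.

Let $\cS_t$ be defined like $\cE_t$, with $K_{\rm short}$ in place of $K$. If $\varphi\in W^{s,p}(\R^N)$ is bounded and vanishes outside $B_2$, then $\cS_t(v,\varphi)$ involves only points of $B_3$, and by symmetry
\begin{equation}\label{split}
\cE_t(v,\varphi)=\cS_t(v,\varphi)-\int_{B_2}f(x,t)\varphi(x)\,dx,
\end{equation}
where
$$
f(x,t):=2\int_{\R^N}K_{\rm long}(x,y,t)\big(v(y,t)-v(x,t)\big)\pw{p-1}dy .
$$
Since $v$ is bounded on $Q$ and $\cP_{\pm v}\in L^1(a,b)$, the function $f$ is integrable over $B_2\times(a,b)$. For $|c|\le32^{1/q}$ and all $z\in\R$,
$$
(z-c)\pw{p-1}\le\gamma z_+^{p-1}-\gamma^{-1}z_-^{p-1}+\gamma,
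$$
as one sees by treating $|z|\ge2|c|$ and $|z|<2|c|$ separately. Hence there is $\gamma_2>1$, depending only on the data, such that
\begin{equation}\label{source}
f(x,t)\le\gamma_2\cP_v(t)-\gamma_2^{-1}\cP_{-v}(t)+\gamma_2\qquad\text{a.e. where }|x|<2\text{ and }|V(x,t)|\le32 .
\end{equation}
We fix $\Gamma:=\gamma_1\gamma_2$.

\subsection{Energy Estimate}

\begin{definition}
An absolutely continuous function $G:[a,b]\to[-4,4]$ is a \emph{moving level} for $v$ if
\begin{gather}
V(\cdot,a)\le G(a)\ \text{ in }\overline B_3,\qquad\max_QV\le8\min_{[a,b]}G_+,\label{G1}\\
G'\ge\Gamma\,\cP_v-\Gamma^{-1}\cP_{-v}-2\quad\text{a.e. in }(a,b).\label{G2}
\end{gather}
\end{definition}

The second condition in \eqref{G1} is automatic when $v\le0$ in $Q$. It also holds when $V\le2$ and $G\ge\frac14$. These are the two cases that we shall need.

Given a moving level $G$ and a number $\xi\in[0,\frac14]$, put
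$$
g:=G+\xi,\qquad w:=\psi(V,g)=\big(v-g\pw{1/q}\big)_+,\qquad\zeta(x):=\tfrac12(2-\xi-|x|)_+,\qquad W:=\zeta^pw,
$$
with $W$ extended by zero outside $B_2$. The set where $W$ is positive is
$$
A_\xi:=\{(x,t)\in Q:\ |x|<2-\xi,\ V(x,t)>G(t)+\xi\}.
$$

\begin{lemma}\label{lemEn}
There is $\gamma_3$, depending only on the data, such that
\begin{equation}\label{energy}
\sup_{a\le t\le b}\int_{\R^N}W^{q+2}(x,t)\,dx+\int_a^b\iint_{|x-y|<\frac12}\frac{|W(x,t)-W(y,t)|^p}{|x-y|^{N+sp}}\,dx\,dy\,dt\le\gamma_3|A_\xi| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{G1}, $(V(x,t),g(\tau))\in D$ for all $(x,t)\in Q$ and $\tau\in[a,b]$. So Lemma~\ref{lemAlg} applies throughout; in particular $w\le\gamma$ in $Q$. Note also that $W$ is continuous and belongs to $L^p(a,b;W^{s,p}(\R^N))$.

\emph{Step 1: the time derivative.} Let $E(t):=\int\zeta^p\,\Psi(V(x,t),g(t))\,dx$. This function is continuous, and $E(a)=0$ by \eqref{G1}. For $h>0$ and $a+h<t<b$, convexity in the first variable and the chain rule in the second give, at each point $x\in B_2$,
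\begin{align*}
\big(V(t)-V(t-h)\big)w(t)&\ge\Psi\big(V(t),g(t)\big)-\Psi\big(V(t-h),g(t)\big)\\
&=\Psi\big(V(t),g(t)\big)-\Psi\big(V(t-h),g(t-h)\big)+\int_{t-h}^t\omega\big(V(t-h),g(\tau)\big)G'(\tau)\,d\tau .
\end{align*}
For a.e.\ $t$ we may use \eqref{weak} on $[t-h,t]$ with the fixed test function $W(\cdot,t)$. This yields
$$
E(t)-E(t-h)+\int_{t-h}^t\Big[G'(\tau)\int\zeta^p\,\omega\big(V(x,t-h),g(\tau)\big)\,dx+\cE_\tau\big(v,W(\cdot,t)\big)\Big]d\tau\le0 .
$$
Fix $t_*\in(a,b]$, integrate over $t\in(a+h,t_*)$, divide by $h$ and let $h\to0$. The terms with $E$ and $\omega$ converge by uniform continuity, since $G'\in L^1(a,b)$. By Fubini's theorem, the last term equals
$$
\int_a^{t_*}\cE_\tau\big(v,W_h(\cdot,\tau)\big)\,d\tau,\qquad W_h(\cdot,\tau):=\frac1h\int_{(\tau,\tau+h)\cap(a+h,t_*)}W(\cdot,t)\,dt .
$$
The averages $W_h$ are uniformly bounded and tend to $W$ pointwise for $a<\tau<t_*$, as well as in $L^p(a,t_*;W^{s,p}(\R^N))$. So we can pass to the limit in the two parts of \eqref{split}, by H\"older's inequality and by dominated convergence respectively. We obtain
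\begin{equation}\label{chain}
E(t_*)+\int_a^{t_*}\cS_t\big(v,W(\cdot,t)\big)\,dt\le\int_a^{t_*}\!\int_{B_2}\zeta^p\big[fw-\omega(V,g)\,G'\big]\,dx\,dt .
\end{equation}

\emph{Step 2: long jumps.} The integrand on the right vanishes outside $A_\xi$. On $A_\xi$ we have $-4\le V\le32$. Therefore \eqref{G2}, Lemma~\ref{lemAlg}, the choice of $\Gamma$ and \eqref{source} give
$$
\omega(V,g)\,G'\ge w\big(\gamma_2\cP_v-\gamma_2^{-1}\cP_{-v}-2\gamma_1\big)\ge w\,(f-\gamma_2-2\gamma_1).
$$
Thus the right-hand side of \eqref{chain} is at most $\gamma|A_\xi|$.

\emph{Step 3: short jumps.} Fix $t$ and omit it from the notation. By symmetry it is enough to consider pairs with $|x-y|<1$ and $W(x)>W(y)$. For such a pair, $(x,t)\in A_\xi$ and $y\in B_3$, and $w(x)-w(y)\le v(x)-v(y)$. Since $\zeta^p(x)-\zeta^p(y)\le p\,\zeta^{p-1}(x)|x-y|$, the identity
$$
W(x)-W(y)=\zeta^p(x)\big(w(x)-w(y)\big)+w(y)\big(\zeta^p(x)-\zeta^p(y)\big)
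$$
shows that
$$
X:=\zeta^{1-p}(x)\big(W(x)-W(y)\big)\le\zeta(x)\big(v(x)-v(y)\big)+Y,\qquad Y:=\gamma|x-y| .
$$
Consequently
$$
\big(v(x)-v(y)\big)\pw{p-1}\big(W(x)-W(y)\big)\ge(X-Y)\pw{p-1}X\ge2^{1-p}X^p-4Y^p,
$$
where the last inequality is checked separately for $X\ge2Y$ and $X<2Y$. Now $X\ge W(x)-W(y)$ because $\zeta\le1$, and $|z|^{p-N-sp}$ is integrable over $B_1$. Multiplying by $K_{\rm short}$ and integrating, we get
$$
\cS_t(v,W)\ge\frac1\gamma\iint_{|x-y|<\frac12}\frac{|W(x)-W(y)|^p}{|x-y|^{N+sp}}\,dx\,dy-\gamma\,|\{x:(x,t)\in A_\xi\}| .
$$
Finally, $\int W^{q+2}(x,t_*)\,dx\le\gamma E(t_*)$ by Lemma~\ref{lemAlg}. Inserting these estimates in \eqref{chain} proves \eqref{energy}.
\end{proof}

\subsection{De Giorgi Type Lemma}

\begin{lemma}\label{DG}
There is $\nu\in(0,1)$, depending only on the data, such that if $G$ is a moving level for $v$ and $|Q\cap\{V>G\}|\le\nu$, then
$$
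V\le G+\tfrac14\quad\text{in }\overline B_1\times[a,b].
$$
\end{lemma}

\begin{proof}
Let $0\le\xi<\xi+d\le\frac14$ with $|A_\xi|>0$, and let $\zeta,w,W$ correspond to $\xi$. On $A_{\xi+d}$ we have $\zeta\ge d/2$ and, by \eqref{alg}, $w\ge\gamma^{-1}d^{1+1/q}$. Hence
$$
W\ge2\eta\ \text{ on }A_{\xi+d},\qquad\eta:=\gamma^{-1}d^{\,p+1+1/q}\le1 .
$$
Define $r>0$ by $|B_r|=2\gamma_3\eta^{-q-2}|A_\xi|$. By the first term in \eqref{energy}, the set $\{W(\cdot,t)>\eta\}$ has measure at most $\frac12|B_r|$ for every $t$. So if $(x,t)\in A_{\xi+d}$, then $W(x,t)-W(y,t)\ge\eta$ for at least half of the points $y\in B_r(x)$, and
$$
\int_{B_r(x)}\frac{|W(x,t)-W(y,t)|^p}{|x-y|^{N+sp}}\,dy\ge\frac{\eta^p}{\gamma\,r^{sp}} .
$$
If $r\le\frac12$, we integrate this over $A_{\xi+d}$ and use the second term in \eqref{energy} to get
$$
|A_{\xi+d}|\le\gamma\,\eta^{-p}r^{sp}|A_\xi| .
$$
If $r>\frac12$, the same bound holds because $A_{\xi+d}\subset A_\xi$. Substituting the values of $r$ and $\eta$, we find $\mu>0$, depending only on the data, such that
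$$
|A_{\xi+d}|\le\gamma\,d^{-\mu}|A_\xi|^{1+\frac{sp}N}.
$$
This is trivially true when $|A_\xi|=0$ as well.

Take $\xi_j:=\frac14(1-2^{-j})$ and $Y_j:=|A_{\xi_j}|$. Then $Y_0\le\nu$ and $Y_{j+1}\le\gamma2^{\mu j}Y_j^{1+sp/N}$. If $\gamma\nu^{sp/N}\le2^{-\mu N/(sp)}$, induction gives $Y_j\le\nu\,2^{-j\mu N/(sp)}$. Thus $|A_{1/4}|=0$. Being relatively open in $Q$, the set $A_{1/4}$ is empty.
\end{proof}

\section{Proof of Proposition \ref{lower}}\label{secL}

By \eqref{scale} and \eqref{scaleP} with $r=1$ and $\bar x=0$, we may assume that $k=1$. Put $\varepsilon:=\min\{1/(2\Gamma),\,\nu/|B_3|\}$ and
$$
G(t):=\int_a^t\big(\Gamma\,\cP_{-u}-\lambda\,\cP_u\big)\,d\tau,\qquad\lambda:=2\Big(\int_a^b\cP_u\,d\tau\Big)^{-1}\le\Gamma^{-1}.
$$
Then $G(a)=0$, $-2\le G\le\frac12$ and $G(b)\le-\frac32$. Since $u\ge0$ in $Q=\overline B_3\times[a,b]$, the function $G$ is a moving level for $v=-u$. The whole cylinder $Q$ has measure at most $\nu$, so Lemma~\ref{DG} applies. It gives $-u^q(\cdot,b)\le-\frac32+\frac14<-1$ in $\overline B_1$, as required.\qed

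\section{Proof of Proposition \ref{upper}}\label{secU}

We first apply Lemma~\ref{DG} to $u$ itself.

\begin{lemma}\label{growth}
There is $\varepsilon_0\in(0,1)$, depending only on the data, with the following property. Let $u$ be a solution near $Q=\overline B_3\times[-1,0]$, non-negative on $Q$. If $u(0,0)\ge1$ and $\int_{-1}^0\cP_u\,dt\le\varepsilon_0$, then $\max_Qu^q>2$.
\end{lemma}

\begin{proof}
Suppose that $u^q\le2$ in $Q$. Let $\varepsilon_0\le1/(4\Gamma)$ and
$$
G(t):=\frac14-2t+\Gamma\int_{-1}^t\cP_u\,d\tau .
$$
Then $\frac14\le G\le\frac52$ and $G(-1)>2$, so $G$ is a moving level for $v=u$. By Chebyshev's inequality,
$$
|Q\cap\{u^q>G\}|\le|Q\cap\{u^q>\tfrac14\}|\le4^{\frac{p-1}q+N+sp}\,\varepsilon_0\le\nu
$$
if $\varepsilon_0$ is small enough. Lemma~\ref{DG} now gives $u^q(0,0)\le G(0)+\frac14\le\frac34$, a contradiction.
\end{proof}

Turning to the proposition, define $r\in(0,1]$ by $\tau=k^mr^{sp}$. For $j\ge0$ put
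$$
k_j:=2^{\frac jq}k,\qquad r_j:=\sigma\,2^{-\frac j{N+sp}}\,r,\qquad\tau_j:=k_j^mr_j^{sp}=\sigma^{sp}\,2^{-\frac{j\varkappa}{q(N+sp)}}\,\tau ,
$$
where the last equality uses \eqref{kappa}. Since $\varkappa>0$, we can fix $\sigma\in(0,1)$, depending only on the data, such that
\begin{equation}\label{sums}
\sum_{j\ge0}3r_j\le1,\qquad\sum_{j\ge0}\tau_j\le\tau .
\end{equation}
Let $c_0:=\varepsilon_0(\sigma/3)^{N+sp}$ and suppose that the conclusion fails. Since $k^{\varkappa/(sp)}\tau^{1+N/(sp)}=k^qr^{N+sp}$, this means that
\begin{equation}\label{small}
\int_{b-\tau}^b\cP_u\,dt<\varepsilon_0\,k_j^q\,(r_j/3)^{N+sp}\quad\text{for every }j,
\end{equation}
the right-hand side being independent of $j$.

Starting from $(y_0,b_0):=(x,b)$, we construct points $(y_j,b_j)$ with
$$
u(y_j,b_j)\ge k_j,\qquad(y_{j+1},b_{j+1})\in Q_j:=\overline B_{3r_j}(y_j)\times[b_j-\tau_j,b_j].
$$
Assume that the points up to $(y_j,b_j)$ have been found. By \eqref{sums}, $Q_j\subset\overline B_2\times[b-\tau,b]$. Let $\tilde u$ be the rescaling \eqref{scale} about $(y_j,b_j)$ with parameters $k_j,r_j$, so that $\tilde u(0,0)\ge1$. As $|y_j|\le2$ and $r_j\le1$, we have $r_j+|y-y_j|\ge\frac13r_j(1+|y|)$ for all $y$. Hence \eqref{scaleP} and \eqref{small} give $\int_{-1}^0\cP_{\tilde u}\,dt\le\varepsilon_0$. By Lemma~\ref{growth}, $Q_j$ contains a point at which $u^q>2k_j^q=k_{j+1}^q$, and we take it as $(y_{j+1},b_{j+1})$.

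Thus $u$ is unbounded on the compact set $\overline B_2\times[b-\tau,b]$, which contradicts its continuity.\qed

\section{Proof of Theorem \ref{thm}}\label{secT}

By \eqref{scale} and \eqref{scaleP}, we may assume that $(x_0,t_0)=(0,0)$, $\rho=1$ and $u(0,0)=1$. Then $u$ is a solution near $\overline B_3\times[-1,1]$, it is non-negative there, and \eqref{tail} implies $\int_{-1}^1\cP_{-u}\,dt\le C^{-q}$.

Let $\varepsilon$ and $c_0$ be the constants of Propositions~\ref{lower} and~\ref{upper}. For $\delta\in(0,\frac12)$ define $k\in(0,1)$ by
$$
k^q:=\varepsilon\,c_0\,\delta^{1+\frac N{sp}} .
$$
By \eqref{kappa}, $\delta k^{-m}=(\varepsilon c_0)^{-m/q}\,\delta^{\varkappa/(spq)}$, which tends to zero with $\delta$. We may therefore fix first $\delta$ and then $C$, depending only on the data, so that
\begin{equation}\label{choice}
2\delta\le\varepsilon\min\{k^m,2^m\},\qquad\int_{-1}^1\cP_{-u}\,dt\le\varepsilon k^q .
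\end{equation}
The four inequalities of the theorem now follow by using each proposition twice.

Since $u(0,0)=1$, Proposition~\ref{upper} with level $1$ and $\tau=\delta$ gives
\begin{equation}\label{T1}
\int_{-\delta}^0\cP_u\,dt\ge c_0\,\delta^{1+\frac N{sp}}=\frac{k^q}\varepsilon .
\end{equation}
By \eqref{choice} and \eqref{T1}, Proposition~\ref{lower} applies with level $k$ on $[-\delta,b]$ for every $b\in[0,\delta]$. Hence
\begin{equation}\label{T2}
u\ge k\quad\text{in }\overline B_1\times[0,\delta].
\end{equation}

Next consider Proposition~\ref{lower} with level $2$ on $[-2\delta,0]$. Its first two hypotheses hold by \eqref{choice}, while its conclusion fails at the origin. Therefore
\begin{equation}\label{T3}
\int_{-2\delta}^0\cP_u\,dt<\frac{2^q}\varepsilon .
\end{equation}
Finally, let $(x,b)\in\overline B_1\times[-\delta,0]$ with $M:=u(x,b)\ge1$. Proposition~\ref{upper} with level $M$ and $\tau=\min\{\delta,M^m\}$, together with \eqref{T3}, gives
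$$
c_0\min\Big\{M^{\frac\varkappa{sp}}\delta^{1+\frac N{sp}},\ M^q\Big\}\le\frac{2^q}\varepsilon .
$$
Since $\varkappa>0$, it follows that
\begin{equation}\label{T4}
u\le\gamma\quad\text{in }\overline B_1\times[-\delta,0].
\end{equation}

Enlarging $C$ only strengthens the hypothesis \eqref{tail}. After doing so, we obtain \eqref{H1} from \eqref{T2} and \eqref{T4}, and \eqref{H2} from \eqref{T1} and \eqref{T3}.\qed

\end{document}
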